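\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cl}[1]{{\mathcal{#1}}}
\newcommand{\bb}[1]{{\mathbb{#1}}}
\newcommand{\fk}[1]{{\mathfrak{#1}}}
\newcommand{\ovl}{\overline}
\DeclareMathOperator{\Hom}{Hom}

\title[A norm identity and K-theory for $\widetilde A_2$ groups]{A norm identity and K-theory for $\widetilde A_2$ groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of Robertson's theorem that, for a torsion free $\widetilde A_2$ group $\Gamma$, the group $K_0$ of the boundary $C^*$-algebra has rank $2\dim_{\bb R}H^2(\Gamma,\bb R)$. The transition operators never decrease the Euclidean norm, and the case of equality shows that their fixed vectors are the $2$-cycles of $\Gamma$.
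\end{abstract}

\maketitle

\section{Introduction}

Let $\Delta$ be a building of type $\widetilde A_2$ and finite order $q\ge 2$, and let $\Gamma$ be an $\widetilde A_2$ group acting on it. The chambers at infinity of $\Delta$ form a compact totally disconnected $\Gamma$-space $\Omega$, and the boundary algebra of $\Gamma$ is the crossed product $\fk A_\Gamma=C(\Omega)\rtimes\Gamma$.

Robertson and Steger recognised $\fk A_\Gamma$ as a rank 2 Cuntz--Krieger algebra \cite{rs2}. They deduced in \cite{rs3} that $K_0(\fk A_\Gamma)$ has rank $2r$, where $r$ is the rank of an abelian group $C(\Gamma)$ given by generators and relations. This left the value of $r$ to be found by computer, one group at a time. The general answer for torsion free groups was obtained by Robertson \cite{ro2014}, and this article gives a simpler proof of it.

\begin{theorem}[Robertson]\label{main}
Let $\Gamma$ be a torsion free $\widetilde A_2$ group whose building has order $q$, and put $\beta_2=\dim_{\bb R}H^2(\Gamma,\bb R)$. Then
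\[
K_0(\fk A_\Gamma)\otimes\bb R\cong\bb R^{2\beta_2}
\qquad\text{and}\qquad
\beta_2=\tfrac13(q-2)(q^2+q+1).
\]
\end{theorem}

The proof in \cite{ro2014} starts from the theorem of Robertson and Steger. It derives new relations in $C(\Gamma)$ from the hexagons around a vertex, shows that the sum of the generators has finite order, and builds from these facts a homomorphism $\Gamma\to C(\Gamma)\otimes\bb R$, which vanishes by Kazhdan's property (T). This identifies the dual of $C(\Gamma)\otimes\bb R$ with a space of harmonic cochains, to which Garland's isomorphism is applied.

The proof below has the same starting point, but the passage from $C(\Gamma)$ to harmonic cochains rests on a single identity. The two transition operators are $(RS)^2$ and $(R^{-1}S)^2$, where $R$ rotates a chamber and $S$ sums over the $q$ other chambers on one of its edges. The operator $R$ is an isometry, while
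\[
\|Sf\|^2=\|f\|^2+(q-1)\|\partial f\|^2 ,
\]
where $\partial f$ is the sum of $f$ over all the chambers on an edge. A fixed vector cannot gain norm, so it is killed by $\partial$, and it is then seen at once to be a $2$-cycle. Neither property (T) nor Garland's isomorphism is used.

\begin{remark}
The idea of comparing $C(\Gamma)$ with harmonic cochains is Robertson's \cite{ro2014}. For lattices in products of trees, he had earlier identified $H_2$ with the common fixed vectors of the transition matrices \cite[Theorem 4.1]{ro2005}.
\end{remark}

\begin{remark}
The operator $RS$ is the chamber operator $L_B$ of Kang and Li \cite{kl}. For lattices in $\mathrm{PGL}_3$, its spectrum was found by representation theory in \cite{klw}. The identity above is the counterpart of the well known fact that the non-backtracking matrix of a $(q+1)$-regular graph has singular values $q$ and $1$; see \cite[Section 2]{blm}, and \cite{ks} for the related bounds on eigenvalues. The contribution here is to apply it to $C(\Gamma)$.
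\end{remark}

\section{$\widetilde A_2$ groups}\label{groups}

The vertices of $\Delta$ have types in $\bb Z/3\bb Z$, and each edge is directed from type $i$ to type $i+1$. A \emph{directed chamber} is a triple $(u,v,w)$ of vertices of a chamber whose types are $i,i+1,i+2$ for some $i$. An \emph{$\widetilde A_2$ group} is a group $\Gamma$ of automorphisms of $\Delta$ which permutes the types cyclically and is simply transitive on the vertices.

By \cite[Section 3]{cmsz}, such a group comes with a projective plane $(P,L)$ of order $q$, a bijection $\xi\mapsto\ovl\xi$ from the points $P$ to the lines $L$, and a set $\cl T\subset P^3$ with the following properties.
\begin{itemize}
\item[(i)] $\cl T$ is invariant under cyclic permutation of the coordinates.
\item[(ii)] The map $(a_0,a_1,a_2)\mapsto(a_0,a_1)$ is a bijection from $\cl T$ onto the set of pairs $(\xi,\eta)$ with $\eta\in\ovl\xi$.
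\item[(iii)] $P$ is a subset of $\Gamma$, and the vertex set may be identified with $\Gamma$ so that the directed edges are the pairs $(\gamma,\gamma\xi)$ with $\xi\in P$, and the directed chambers are the triples $(u,v,w)$ with $(u^{-1}v,v^{-1}w,w^{-1}u)\in\cl T$.
\end{itemize}
In particular, each of the $q^2+q+1$ points occurs $q+1$ times in each coordinate of $\cl T$.

Give $V=\bb R^{\cl T}$ and $\bb R^P$ their standard inner products. Define $R:V\to V$ and $\partial:V\to\bb R^P$ by
\[
(Rf)(a_0,a_1,a_2)=f(a_1,a_2,a_0),
\qquad
(\partial f)(\xi)=\sum_{a\in\cl T,\ a_0=\xi}f(a).
\]
Then $R$ is an isometry and $R^3=I$. Write $V^R$ for its space of fixed vectors.

Suppose now that $\Gamma$ is torsion free. Cell stabilisers are finite, hence trivial, and $\Delta$ is contractible. So $X=\Gamma\backslash\Delta$ is a $2$-dimensional classifying space for $\Gamma$. Its edges are indexed by $P$. Its $2$-cells are indexed by the cyclic orbits in $\cl T$, each of which has three elements, and the cell of $a$ has boundary $a_0+a_1+a_2$. If a $2$-cell is identified with the indicator function of its orbit, then the cellular boundary map $C_2(X,\bb R)\to C_1(X,\bb R)$ becomes $\partial:V^R\to\bb R^P$. Therefore
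\begin{equation}\label{H2}
H_2(\Gamma,\bb R)\cong V^R\cap\ker\partial,
\qquad
\dim V^R=\tfrac13(q+1)(q^2+q+1).
\end{equation}

\section{K-theory}\label{Ktheory}

A \emph{tile} is a quadruple of vertices $t=(x,u,v,w)$ such that $(u,v,x)$ and $(u,v,w)$ are distinct directed chambers. The \emph{right successors} of $t$ are the tiles $(u,y,w,z)$ with $y\ne v$, and its \emph{left successors} are the tiles $(v,w,y,z)$ with $y\ne u$. A tile and one of its successors form a gallery crossing edges of three different types. Such a gallery is minimal, so it lies in an apartment as in Figure \ref{tiles}.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[x=0.55cm,y=0.95cm]
\begin{scope}
\fill[gray!20] (0,0)--(1,1)--(0,2)--(-1,1)--cycle;
\draw (0,0)--(1,1)--(-1,3)--(-2,2)--cycle;
\draw (1,1)--(-1,1)--(0,2)--(-2,2);
\node[below] at (0,0) {$x$};
\node[right] at (1,1) {$u$};
\node[left] at (-1,1) {$v$};
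\node[right] at (0,2) {$w$};
\node[left] at (-2,2) {$y$};
\node[above] at (-1,3) {$z$};
\end{scope}
\begin{scope}[xshift=4cm]
\fill[gray!20] (0,0)--(1,1)--(0,2)--(-1,1)--cycle;
\draw (0,0)--(-1,1)--(1,3)--(2,2)--cycle;
\draw (-1,1)--(1,1)--(0,2)--(2,2);
\node[below] at (0,0) {$x$};
\node[right] at (1,1) {$u$};
\node[left] at (-1,1) {$v$};
\node[left] at (0,2) {$w$};
\node[right] at (2,2) {$y$};
\node[above] at (1,3) {$z$};
\end{scope}
\end{tikzpicture}
\caption{A left successor and a right successor of the shaded tile.}\label{tiles}
\end{figure}

Let $C(\Gamma)$ be the abelian group generated by the $\Gamma$-orbits $[t]$ of tiles, subject to the relations
\begin{equation}\label{rels}
[t]=\sum_{t'\text{ a right successor of }t}[t']
=\sum_{t'\text{ a left successor of }t}[t'].
\end{equation}
The tiles in either sum have the same first vertex, so they lie in distinct orbits. Thus $C(\Gamma)$ is the cokernel of $(I-M_1,\ I-M_2)$ for the $\{0,1\}$-matrices $M_1,M_2$ of \cite[Section 2]{rs3}. The only result about $C^*$-algebras that is needed is the following.

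\begin{theorem}[{Robertson and Steger \cite[Theorem 2.1]{rs3}}]\label{RS}
Let $\Gamma$ be an $\widetilde A_2$ group, and write $C(\Gamma)\cong\bb Z^r\oplus T$ with $T$ finite. Then $K_0(\fk A_\Gamma)\cong K_1(\fk A_\Gamma)\cong\bb Z^{2r}\oplus T$.
\end{theorem}

By (iii), an element of $V$ may be viewed as a $\Gamma$-invariant function on directed chambers, and then $(Rf)(u,v,w)=f(v,w,u)$. Define $S:V\to V$ by
\[
(Sf)(u,v,w)=\sum_{w'\ne w}f(u,v,w').
\]
Here and below, sums run over those vertices for which the triples involved are directed chambers. In terms of $\cl T$,
\begin{equation}\label{S}
(Sf)(a)=(\partial f)(a_0)-f(a).
\end{equation}
The first lemma passes from tiles to chambers; compare \cite[Section 6]{rs3}.

\begin{lemma}\label{dual}
$\Hom(C(\Gamma),\bb R)\cong\{f\in V: (R^{-1}S)^2f=f=(RS)^2f\}$.
\end{lemma}

\begin{proof}
A homomorphism $C(\Gamma)\to\bb R$ is a $\Gamma$-invariant function $F$ on tiles which respects (\ref{rels}). The successors of $(x,u,v,w)$ do not depend on $x$, so $F(x,u,v,w)=f(u,v,w)$ for a unique $f\in V$. For a function $F$ of this form, (\ref{rels}) reads
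\[
f(u,v,w)=\sum_{y\ne v}\sum_{z\ne u}f(y,w,z)=\sum_{y\ne u}\sum_{z\ne v}f(w,y,z).
\]
The two double sums are the values of $(R^{-1}S)^2f$ and $(RS)^2f$ at $(u,v,w)$, because
\[
(R^{-1}Sf)(u,v,w)=\sum_{y\ne v}f(w,u,y),
\qquad
(RSf)(u,v,w)=\sum_{y\ne u}f(v,w,y).\qedhere
\]
\end{proof}

\begin{lemma}\label{norm}
$\|Sf\|^2=\|f\|^2+(q-1)\|\partial f\|^2$ for all $f\in V$.
\end{lemma}

\begin{proof}
Square (\ref{S}) and sum over $\cl T$. There are $q+1$ triples with a given first coordinate, so the result is $(q+1)\|\partial f\|^2-2\|\partial f\|^2+\|f\|^2$.
\end{proof}

\section{Harmonic cochains and proof of the main result}

Call $f\in V$ a \emph{harmonic cochain} if $Rf=f$ and $\partial f=0$.

\begin{proposition}\label{harm}
A function $f\in V$ satisfies $(R^{-1}S)^2f=f=(RS)^2f$ if and only if it is a harmonic cochain.
\end{proposition}

\begin{proof}
If $f$ is harmonic, then $Sf=-f$ by (\ref{S}). Hence $R^{\pm1}Sf=-f$, and both equations hold.

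Conversely, suppose that $(RS)^2f=f$. Put $g=RSf$, so that $f=RSg$. Since $R$ is an isometry, Lemma \ref{norm} gives
\[
\|g\|^2=\|f\|^2+(q-1)\|\partial f\|^2,
\qquad
\|f\|^2=\|g\|^2+(q-1)\|\partial g\|^2.
\]
Adding these equations shows that $\partial f=\partial g=0$, because $q>1$. Now (\ref{S}) gives $g=-Rf$ and $f=-Rg$. Thus $f=R^2f$, and so $Rf=R^3f=f$.
\end{proof}

Lemma \ref{dual}, Proposition \ref{harm} and (\ref{H2}) together give
\[
r=\dim\Hom(C(\Gamma),\bb R)=\dim(V^R\cap\ker\partial)=\dim H_2(\Gamma,\bb R)=\beta_2 .
\]
By Theorem \ref{RS}, $K_0(\fk A_\Gamma)\otimes\bb R\cong\bb R^{2\beta_2}$.

The value of $\beta_2$ comes from the next lemma, which says that $H_1(\Gamma,\bb R)=0$. This fact is well known, and the proof is the simplest case of Garland's method \cite{gd}.

\begin{lemma}\label{onto}
The map $\partial:V^R\to\bb R^P$ is surjective.
\end{lemma}

\begin{proof}
Let $h\in\bb R^P$ be orthogonal to the image, so that
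\begin{equation}\label{cocycle}
h(a_0)+h(a_1)+h(a_2)=0,\qquad a\in\cl T.
\end{equation}
Summing over $\cl T$ gives $\sum_\xi h(\xi)=0$. Put $k(\xi)=\sum_{\eta\in\ovl\xi}h(\eta)$. Each point is on $q+1$ lines and two distinct points are on exactly one, so
\[
\|k\|^2=q\|h\|^2+\Big(\sum_\xi h(\xi)\Big)^2=q\|h\|^2 .
\]
Multiply (\ref{cocycle}) by $h(a_0)$ and sum over $\cl T$. By (i) and (ii), the sums of $h(a_0)h(a_1)$ and of $h(a_2)h(a_0)$ are both equal to $\langle h,k\rangle$. Hence
\[
(q+1)\|h\|^2=-2\langle h,k\rangle\le 2\sqrt q\,\|h\|^2 .
\]
Since $q+1>2\sqrt q$, it follows that $h=0$.
\end{proof}

By (\ref{H2}) and Lemma \ref{onto},
\[
\beta_2=\dim V^R-|P|=\tfrac13(q+1)(q^2+q+1)-(q^2+q+1)=\tfrac13(q-2)(q^2+q+1),
\]
and Theorem \ref{main} is proved. \qed

\begin{remark}
Torsion freeness was used only to obtain (\ref{H2}). For an arbitrary $\widetilde A_2$ group the cell stabilisers are finite and preserve orientation. Real homology is therefore computed by the coinvariants of $C_*(\Delta,\bb R)$, whose top differential is still $\partial:V^R\to\bb R^P$. If $\cl T$ contains $m$ triples of the form $(\xi,\xi,\xi)$, then $\dim V^R=\frac13(|\cl T|+2m)$. So $K_0(\fk A_\Gamma)$ has rank $2\beta_2$ for every $\widetilde A_2$ group, with
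\[
\beta_2=\tfrac13\big((q-2)(q^2+q+1)+2m\big).
\]
For $q=3$ this allows only the ranks $10$, $14$, $18$, $22$ and $26$, which are exactly those appearing in the tables of \cite{rs4}.
\end{remark}

\end{document}
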